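\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Translational Tiling with $4$ Convex Polytopes Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the theorem of Venkov and McMullen, a finite criterion decides whether one convex polytope tiles space by translations, and such a polytope always tiles periodically. For non-convex tiles, undecidability is now known with very few tiles. Those constructions store a program in bumps and dents, and cutting them into convex pieces makes the number of tiles unbounded. We prove that, in a fixed dimension, translational tiling with $4$ convex polytopes is undecidable. In particular, there are aperiodic sets of $4$ convex polytopes with integer vertices. We also prove that translational tiling of $\R^3$ with a fixed number of tetrahedra is undecidable.
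\end{abstract}

\section{Introduction}

A \textit{Wang tile} is a unit square with colored edges. The \textit{domino problem} asks whether translates of a given finite set of Wang tiles can fill the square grid so that touching edges have equal colors. Berger \cite{b66} proved that it is undecidable. His proof also produced the first \textit{aperiodic} set, that is, a set that admits tilings but no periodic tiling. Throughout this paper, a tiling of $\R^n$ is \textit{periodic} if it is invariant under a lattice of rank $n$.

Much later work asks how few shapes are needed for these two phenomena under translations. In the plane, Ollinger \cite{o09} proved undecidability for $11$ polyominoes. Yang and Zhang \cite{yz7} reached $7$, and so improved on Ammann's aperiodic set of $8$ tiles. Kim \cite{kim} reached $5$, and $3$ suffice if tiles may be disconnected \cite{mit}. In high dimensions, Greenfeld and Tao \cite{gt24,gt25} obtained aperiodicity and undecidability with one tile. An aperiodic tile in $\Z^3$ was constructed in \cite{openai}, and Demaine and Langerman \cite{dl26} then proved undecidability for one polycube in $\R^3$.

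All these constructions use non-convex tiles. For one convex tile the situation is the opposite.

\begin{Theorem}[\cite{venkov,mcm}]\label{thm_vm}
A convex polytope tiles $\R^n$ by translations if and only if it and all its facets are centrally symmetric and each of its belts has $4$ or $6$ facets. In that case it has a lattice tiling.
\end{Theorem}

D\v{z}uklevski \cite{dz} recently proved that tiling the plane with an unbounded number of convex polygons is undecidable. He and Yang and Zhang \cite{yzoc} ask what happens for a fixed number of convex tiles. They pose the question in the plane. We study its translational form in higher dimensions.

\begin{Problem}[Translational Tiling with $k$ Convex Polytopes]\label{pro_main}
Fix $n$ and $k$. Is there an algorithm that, given at most $k$ convex polytopes in $\R^n$ with integer vertices, decides whether their translates can tile $\R^n$?
\end{Problem}

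Arbitrary real translations are allowed, and tilings need not be face-to-face. Our main result is that the answer is already negative for $k=4$.

\begin{Theorem}[Undecidability with Four Convex Polytopes]\label{thm_main}
There is an integer $n_0$ such that, for every fixed $n\ge n_0$, translational tiling of $\R^n$ with $4$ convex polytopes is undecidable.
\end{Theorem}

With more tiles, the dimension can be lowered to three.

\begin{Theorem}[Undecidability in Dimension Three]\label{thm_three}
There is an integer $k_0$ such that translational tiling of $\R^3$ with at most $k_0$ tetrahedra is undecidable. Hence Problem \ref{pro_main} has a negative answer for $k=k_0$ and every $n\ge3$.
\end{Theorem}

\begin{Corollary}[Aperiodicity with Four Convex Polytopes]\label{cor_main}
For every $n\ge n_0$ there are sets of $4$ convex polytopes with integer vertices that tile $\R^n$ by translations, but never periodically.
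\end{Corollary}

A convex tile has no dents to hold a program. The main idea of Theorem \ref{thm_main} is to store the program in \textbf{the position of a lattice relative to a box}. One tile enforces the lattice. A second tile, tied to the first, is essentially a box, and the ways in which its copies can collide express the rules of a Wang tile set. Because this tile is a box, one small filler takes care of all remaining gaps.

Several ingredients have precedents. Fillers are used in \cite{o09,yz7}. Encoding symbols by displacements goes back to Greenfeld and Tao \cite{gt23,gt24}, and imposing periods to simulate a quotient lattice is used in \cite{mss}. The zonotopes below are the Voronoi cells of lattices of Voronoi's first kind \cite{cs,erdahl}. Generic dissections of Wang tiles into convex pieces appear in \cite{dz}. The undecidable problem that we start from rests on the simulation theorem of \cite{as,drs}.

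Section \ref{sec_proof} contains the proofs, and Section \ref{sec_conclu} lists the cases that they do not cover.

\section{Proof of the Main Results}\label{sec_proof}

We first reduce a problem on one fixed set of Wang tiles to a coloring problem on a lattice. We then construct $4$ polytopes that tile if and only if the coloring exists. Two sets \textit{overlap} if their interiors meet. A \textit{packing} is a family of sets no two of which overlap. All packings below are locally finite, since they use translates of finitely many polytopes.

\subsection{From Wang Tiles to Colorings}

We use the following form of the simulation theorem.

\begin{Theorem}[\cite{as,drs}]\label{thm_sim}
Let $X\subseteq\{0,1\}^{\Z}$ be the set of sequences that avoid a computably enumerable list of words. There is a finite set $W$ of Wang tiles, some of which are \emph{marked}, such that the indicator functions of the marked tiles in tilings by $W$ are exactly the functions $(i,j)\mapsto x_i$ with $x\in X$.
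\end{Theorem}

Fix a computably enumerable, undecidable set $H$ of integers $\ge2$. Apply Theorem \ref{thm_sim} to the words $10^{N-1}1$ with $N\in H$, and fix the resulting set $W$. For $N\ge2$, call a tiling by $W$ \textit{$N$-marked} if its marked tiles fill exactly the columns in one residue class modulo $N$. Then
\begin{equation}\label{eq_source}
\text{an $N$-marked tiling exists}\iff N\notin H .
\end{equation}
The integer $N$ is the input of our reductions. A \textit{constant} is a number that does not depend on $N$. Put $U=\{-2,\dots,2\}^2\setminus\{(0,0)\}$.

\begin{Lemma}\label{lem_diff}
There is a constant $r$ with the following property. From $N$ one can compute an integer $q\ge2$, vectors $u_1,\dots,u_r\in U$ and nonempty integer intervals $J_1,\dots,J_r\subseteq[0,q-1]$ such that $N\notin H$ if and only if some $f:\Z^2\to\Z/q\Z$ satisfies
\begin{equation}\label{eq_diff}
f(x+u_j)-f(x)\notin J_j \pmod q\qquad(x\in\Z^2,\ 1\le j\le r).
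\end{equation}
\end{Lemma}

\begin{proof}
A \textit{type} is a pair $\tau=(w,p)$ with $w\in W$ and $p=(p_1,p_2)\in(\Z/3\Z)^2$. Identify the types with the numbers $1,\dots,T$. Let $u\in U$, $\tau=(w,p)$, $\tau'=(w',p')$ and $\delta\in\Z$. Call $(\tau,\tau',\delta)$ \textit{$u$-admissible} if $p'\equiv p+u\pmod 3$, $|\delta|\le N$, and the following hold.
\begin{enumerate}
\item[(i)] If $u$ is $(1,0)$ or $(0,1)$, then $w'$ matches $w$ when placed at displacement $u$ from it.
\item[(ii)] If $u=(0,1)$ and $p_2=0$, then $1-N\le\delta\le0$.
\item[(iii)] If $u=(1,0)$ and $p_2=0$, then $\delta=1-N$ when $w'$ is marked, and $\delta=1$ otherwise.
\item[(iv)] If $u=(1,0)$ and $p_2=1$, then $\delta=0$.
\end{enumerate}
An admissible triple has $\tau\ne\tau'$, because $u\not\equiv0\pmod3$. Put $\beta=4N$ and $q=\beta^{T+1}$. By considering the first nonzero coefficient, we see that
\begin{equation}\label{eq_digits}
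\sum_{i=0}^T a_i\beta^i\equiv0\pmod q\ \text{ and all }|a_i|<\beta\quad\Longrightarrow\quad\text{all }a_i=0 .
\end{equation}
Let $D_u$ be the set of residues $\beta^{\tau'}-\beta^\tau+\delta$ of the $u$-admissible triples. It is a union of at most $T^2$ arcs of $\Z/q\Z$, and it omits $0$. Its complement in $[0,q-1]$ is therefore a nonempty union of at most $T^2+1$ intervals. Allowing repetitions, we can write the conditions $f(x+u)-f(x)\in D_u$, for all $u\in U$, in the form \eqref{eq_diff} with $r=24(T^2+1)$.

Suppose that an $N$-marked tiling exists, and translate it so that column $0$ is marked. Let $\tau(x)$ consist of the tile at $x$ and the class of $x$ modulo $3$. Let $h(i,j)\in[0,N-1]$ be the residue of $i$ modulo $N$ if $3\mid j$, and let $h(i,j)=0$ otherwise. Then $f(x)=\beta^{\tau(x)}+h(x)$ is a solution.

Conversely, let $f$ be a solution. When $x'-x\in U$, the difference $f(x')-f(x)$ comes from an admissible triple, which is unique by \eqref{eq_digits}. Record it as
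\[
g(x,x')=(\delta,\ e_{\tau'}-e_\tau)\in\Z\times\Z^T .
\]
Again by \eqref{eq_digits}, $g$ is antisymmetric and sums to zero around every triangle whose sides lie in $U$. Summing $g$ along grid paths gives a function $(h,a):\Z^2\to\Z\times\Z^T$ whose difference between $x$ and $x'$ is $g(x,x')$ whenever $x'-x\in U$.

Call $e_{\tau'}-e_\tau$ a \textit{root}, with \textit{head} $\tau'$ and \textit{tail} $\tau$. On a $3\times3$ block, the nine values of $a$ differ pairwise by roots. Subtract one value from the other eight. This gives eight distinct roots, any two of which differ by a root and so share a head or a tail. If one root shared its head with a second and its tail with a third, the second and third would share neither. Hence all eight have the same head, or all have the same tail. On this block we therefore have
\[
a(x)=a_0+\varepsilon e_{\tau(x)},\qquad \varepsilon\in\{1,-1\},
\]
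and any three of the values determine $a_0$ and $\varepsilon$. Blocks that differ by a unit step share six points, so $a_0$ and $\varepsilon$ are the same everywhere. The function $x\mapsto-f(-x)$ is also a solution and has the opposite $\varepsilon$. We may thus assume $\varepsilon=1$.

Now $(\tau(x),\tau(x+u),h(x+u)-h(x))$ is $u$-admissible for all $x$ and $u$. By (i), the types give a tiling by $W$. Choose a row $j$ with $p_2=0$, and put $c_i=h(i,j)-h(i,j+1)$. By (ii), $0\le c_i\le N-1$. By (iii) and (iv), $c_{i+1}\equiv c_i+1\pmod N$, and the tile at $(i,j)$ is marked exactly when $c_i=0$. Marks are constant along columns, so the tiling is $N$-marked. Apply \eqref{eq_source}.
\end{proof}

For a finite set $V=-V\subset\Z^d$, a map $c:\Z^d\to\Z/q\Z$ is a \textit{proper $q$-coloring for $V$} if $c(z)\ne c(z')$ whenever $z-z'\in V\setminus\{0\}$. The next lemma puts all the constraints into one convex set.

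\begin{Lemma}\label{lem_color}
There are constants $d$ and $p$ with the following property. From $N$ one can compute integer linear forms $\ell_1,\dots,\ell_p$ on $\Z^d$ and integers $b_1,\dots,b_p\ge0$ such that
\[
V=\{z\in\Z^d:\ |\ell_j(z)|\le b_j\text{ for }1\le j\le p\}
\]
is finite, $V\neq\{0\}$, and $N\notin H$ if and only if there is a proper $q$-coloring for $V$.
\end{Lemma}

\begin{proof}
Divide the basis vectors of $\Z^{8r}$ into $r$ groups of eight. Define $\pi:\Z^{8r}\to\Z^2$ by sending two vectors of each group to each of $(\pm1,0)$ and $(0,\pm1)$. Choose a $0/1$ vector $v_j$ supported in the $j$th group with $\pi(v_j)=u_j$, and put $I_{v_j}=J_j$. Let $S_0$ be the set of all sums of two basis vectors with opposite images under $\pi$. This set generates $\ker\pi$. For $v\in S_0$ put $I_v=[1,q-1]$. Let $S=S_0\cup\{v_1,\dots,v_r\}$ and $d=8r+1$. With all intervals taken in $\Z$, define
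\[
V=\bigl(\{0\}\times[1-q,q-1]\bigr)\ \cup\ \bigcup_{v\in S}\pm\bigl(\{v\}\times I_v\bigr).
\]

We claim that every integer point $(x,s)$ of $\operatorname{conv}V$ lies in $V$. This is clear if $x=0$. Otherwise we may assume by symmetry that some $x_i$ equals $1$. Every point occurring in a convex combination for $(x,s)$ then has $i$th coordinate $1$, so it lies in some $\{v\}\times I_v$ with $v\in S$. An integer convex combination of $0/1$ vectors equals each vector that occurs in it. Hence $x\in S$ and $s\in I_x$, proving the claim.

The polytope $\operatorname{conv}V$ is rational and symmetric, and it has at most $2+4|S|$ vertices. It is therefore defined by a bounded number of inequalities $|\ell_j|\le b_j$. Repeat inequalities to make their number constant.

If $f$ solves \eqref{eq_diff}, then $c(x,s)=s-f(\pi x)$ is a proper $q$-coloring. Conversely, let $c$ be a proper $q$-coloring. Any $q$ consecutive points of $\{x\}\times\Z$ have different colors. So the points of color $0$ on this line form one residue class $g(x)$ modulo $q$. Properness gives $g(x+v)-g(x)\notin I_v\pmod q$ for $v\in S$. For $v\in S_0$ this means $g(x+v)=g(x)$. Thus $g=f\circ\pi$ for some $f$, and the conditions for the $v_j$ are exactly \eqref{eq_diff}.
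\end{proof}

\subsection{Building Blocks}

The first building block is a simplex, which we use to join tiles together.

\begin{Lemma}\label{lem_glue}
\begin{enumerate}
\item[(a)] A packing of $\R^m$, $m\ge2$, by translates of an $m$-simplex is determined by its union.
\item[(b)] Consider a finite set of polyhedral tiles in $\R^n$, $n\ge3$. Suppose that all their facets with outer normal $\nu$ or $-\nu$ are translates of one simplex. Then, in every translational tiling, each such facet coincides with a facet of another tile having the opposite normal.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) No two facets of a simplex are parallel. Hence almost every point of a facet of a member of the packing has uncovered points just beyond it. No boundary point of a member is therefore interior to the union. The components of the interior of the union are the interiors of the members.

(b) In a hyperplane orthogonal to $\nu$, the facets with outer normal $\nu$ and those with outer normal $-\nu$ form two packings with the same union. Apply (a).
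\end{proof}

The second building block is a zonotope that forces a lattice. Let $D\ge6$, and put $s_{ij}=e_i+e_{i+1}+\dots+e_j\in\Z^D$ for $1\le i\le j\le D$. Given positive integer \textit{weights} $w_{ij}$, define
\begin{equation}\label{eq_zono}
Z=\sum_{i\le j}[0,w_{ij}s_{ij}],\qquad M=\sum_{i\le j}w_{ij}\,s_{ij}s_{ij}^{\mathsf T}.
\end{equation}
The matrix $M$ is positive definite. The zonotope $Z$ lies in the nonnegative orthant and contains $[0,1]^D$.

A facet is \textit{oblique} if its normal is not parallel to a coordinate axis. A facet of a member of a packing is \textit{exposed} if it meets the boundary of the union in a set of the same dimension as the facet.

\begin{Lemma}\label{lem_zono}
\begin{enumerate}
\item[(a)] The translates $Z+M\gamma$, $\gamma\in\Z^D$, tile $\R^D$.
\item[(b)] A nonempty packing by translates of $Z$ with no exposed oblique facet is a translate of this tiling.
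\end{enumerate}
\end{Lemma}

\begin{proof}
For $\nu\in\R^D$ put $P_0=0$ and $P_j=\nu_1+\dots+\nu_j$, so that $s_{ij}\cdot\nu=P_j-P_{i-1}$. The face of $Z$ with outer normal $\nu$ is spanned by the $s_{ij}$ with $P_j=P_{i-1}$. It is a facet when $P$ takes two values, and a ridge when $P$ takes three. Up to scaling, the facet normals are thus the nonzero vectors in $\{0,\pm1\}^D$ whose nonzero entries alternate in sign. They satisfy $s_{ij}\cdot\nu\in\{0,\pm1\}$.

(a) Let $Z_0$ be the translate of $Z$ centered at $0$. Its support function at $\gamma\in\Z^D$ is
\[
\tfrac12\sum w_{ij}|s_{ij}\cdot\gamma|\ \le\ \tfrac12\sum w_{ij}(s_{ij}\cdot\gamma)^2=\tfrac12\gamma^{\mathsf T}M\gamma,
\]
with equality at all the facet normals above. Hence
\[
Z_0=\{y:\ y\cdot\gamma\le\tfrac12\gamma^{\mathsf T}M\gamma\text{ for all }\gamma\in\Z^D\}.
\]
This is the Voronoi cell of $M\Z^D$ for the quadratic form $y^{\mathsf T}M^{-1}y$. So (a) holds, and $Z$ shares its facet with normal $\nu$ with $Z+M\nu$.

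(b) Let $\Phi$ be a facet of a member of the packing whose normal $\nu$ has at least three nonzero entries. Then $\Phi$ is oblique, and neither level set of $P$ is an interval of $\{0,\dots,D\}$.

A ridge of $\Phi$ corresponds to a partition of $\{0,\dots,D\}$ into three blocks, obtained by splitting one of the two level sets. Exactly three facet directions are parallel to this ridge, one for each block. The direction belonging to a block is non-oblique only if the block is an initial or a final segment. If this happened for two blocks, all three blocks would be intervals. So at most one of the three directions is non-oblique.

Take a generic point of the ridge, and project a neighborhood of it along the ridge. The image of $Z$ is a centrally symmetric hexagon, and the three directions divide the plane into six sectors. A member having our point on a ridge occupies two consecutive sectors. A member having it in the relative interior of a facet occupies three. A maximal run of unoccupied sectors is bounded by two non-oblique rays, so it also consists of three sectors. Since $6$ is not a sum of $2$'s and $3$'s in which both occur, all sectors are occupied in pairs. In particular, our point is not in the relative interior of a facet of any member.

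Since $\Phi$ is not exposed, it meets the opposite facet $\Phi'$ of some member in a set of dimension $D-1$. The facet $\Phi'$ is a translate of $\Phi$. If $\Phi'\ne\Phi$, the relative interior of $\Phi'$ would contain a generic point of a ridge of $\Phi$, which we have just excluded. Thus $\Phi'=\Phi$, and the packing is invariant under translation by $\pm M\nu$.

Finally, for $i<j<k<l$, the vectors $e_i-e_j+e_k$, $e_j-e_k+e_l$ and $e_i-e_j+e_k-e_l$ are such normals. The group they generate contains $e_i$ and $e_l$. As $D\ge6$, these normals together generate $\Z^D$. The packing therefore contains a translate of the tiling in (a), and so equals it.
\end{proof}

The third building block is a box. It realizes the set $V$ of Lemma \ref{lem_color} as a set of collisions. From now on $D$ is the constant $d+p+2$.

\begin{Lemma}\label{lem_box}
From $N$ one can compute positive integer weights $w_{ij}$, a box $B=\prod_{i=1}^D[0,c_i]$ with positive integer sides, and an injective homomorphism $\iota:\Z^d\to\Z^D$ such that, for $\gamma\in\Z^D$,
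\[
B\text{ and }B+M\gamma\text{ overlap}\iff\gamma\in\iota(V).
\]
\end{Lemma}

\begin{proof}
Every symmetric integer matrix $X$ has the form $\sum w_{ij}s_{ij}s_{ij}^{\mathsf T}$, with the integer weights
\[
w_{ij}=X_{ij}-X_{i-1,j}-X_{i,j+1}+X_{i-1,j+1},
\]
where entries with an index $0$ or $D+1$ are zero. The matrix $M_0$ with all weights $1$ has entries $i(D+1-j)$ for $i\le j$.

Put $a=d+1$. Let $E$ be the symmetric matrix whose entries at $(a+j,i+1)$ and $(i+1,a+j)$ are the coefficient of $z_i$ in $\ell_j$, and whose other entries are zero. Choose an integer $\lambda>4\max|E_{ij}|$. Then $M_1=\lambda M_0+E$ has positive weights. Obtain $M$ from $M_1$ by adding a large integer $\rho$, chosen below, to each of the last $p+1$ diagonal entries. The weights remain positive.

Write $\gamma=(\mu,\kappa)\in\Z^a\times\Z^{p+1}$, and put $\sigma(\mu)=\sum_i i\mu_i$. Define
\[
\iota(z)=\Bigl(-\sum_{i=1}^d(i+1)z_i,\ z_1,\dots,z_d,\ 0,\dots,0\Bigr).
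\]
Its image is $\{(\mu,0):\sigma(\mu)=0\}$. For $\gamma=(\mu,0)$ and $1\le j\le p$ we have
\begin{equation}\label{eq_rows}
(M\gamma)_{a+j}=\lambda(p+2-j)\sigma(\mu)+\ell_j(\mu_2,\dots,\mu_a),\qquad (M\gamma)_D=\lambda\sigma(\mu).
\end{equation}
Set $c_{a+j}=b_j+1$ and $c_D=1$. For $i\le a$, choose $c_i>\max_{z\in V}|(M_1\iota(z))_i|$.

The two boxes overlap exactly when $|(M\gamma)_i|<c_i$ for all $i$. These inequalities hold for $\gamma\in\iota(V)$. Conversely, suppose that they hold for $\gamma=(\mu,\kappa)$. The upper left $a\times a$ block of $M_1$ is positive definite, so the first $a$ inequalities give $\|\mu\|_\infty\le C(1+\|\kappa\|_\infty)$. The others then give $\rho\|\kappa\|_\infty\le C'(1+\|\kappa\|_\infty)$. Here $C$ and $C'$ are computable and independent of $\rho$. Choosing $\rho>2C'$ forces $\kappa=0$. By \eqref{eq_rows} we then get $\sigma(\mu)=0$ and $(\mu_2,\dots,\mu_a)\in V$.
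\end{proof}

\subsection{The Set of Four Polytopes}

Let $Z$, $M$ and $B$ be given by Lemma \ref{lem_box} and \eqref{eq_zono}, and put $n_0=D+3$. Write the points of $\R^{n_0}$ as $(\xi,\eta,y,t)$ with $y\in\R^D$, and put $\Sigma=y_1+\dots+y_D+t$. Divide the unit square of the $(\xi,\eta)$-plane into the triangles
\[
\Delta=\{0\le\eta\le\xi\le1\},\qquad \nabla=\{0\le\xi\le\eta\le1\}.
\]
Consider the three products
\[
Q=\Delta\times[0,1]^D\times[0,1],\qquad
\widehat R=\Delta\times B\times[0,1],\qquad
\widehat F=\nabla\times Z\times[0,q].
\]
We call the triangular factor of such a product its \textit{base}, and the remaining factor in $\R^{D+1}$ its \textit{fiber}. The four tiles are the following.
\begin{itemize}
\item The \textit{filler} $Q$.
\item The \textit{probe} $R=\widehat R\cap\{\xi+\Sigma\ge1\}$.
\item The \textit{frame} $F=\widehat F\cap\{\eta+\Sigma\ge1\}$.
\item The \textit{key} $K=\{\xi,\eta,y_1,\dots,y_D,t\ge0,\ \ \max(\xi,\eta)+\Sigma\le1\}$.
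\end{itemize}

Both $B$ and $Z$ lie in the nonnegative orthant and contain $[0,1]^D$. So the corners cut from $\widehat R$ and $\widehat F$ are simplices with integer vertices. They are the two halves of $K$ on either side of $\xi=\eta$. Hence all four tiles are convex polytopes with integer vertices, the tiles $R$, $K$, $F$ do not overlap, and
\begin{equation}\label{eq_union}
R\cup K\cup F=\widehat R\cup\widehat F .
\end{equation}
The filler and the key do not depend on $N$.

\subsection{Tiling Pattern and Proof of Theorem \ref{thm_main}}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_color}, for $n=n_0$ it is enough to prove that $\{Q,R,F,K\}$ tiles if and only if there is a proper $q$-coloring for $V$. In the first four steps we assume that a tiling is given.

\begin{itemize}
\item (\textbf{Keys join probes to frames.}) The direction $(1,0,1,\dots,1)$ is normal to exactly two facets of the four tiles: the cut facet of $R$ and one facet of $K$. They are the same simplex, with opposite outer normals. The same holds for $(0,1,1,\dots,1)$ and the tiles $F$ and $K$. By Lemma \ref{lem_glue}(b), the tiles $R$, $K$ and $F$ occur at exactly the same translation vectors.

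By \eqref{eq_union}, we obtain a tiling by $Q$, $\widehat R$ and $\widehat F$ in which $\widehat R$ and $\widehat F$ occur at the same translation vectors. The filler cannot tile alone, since $\Delta$ has no parallel sides. So $\widehat F$ occurs. Fix the base $\nabla_0$ of one copy, and let $\mathcal F$ be the packing of $\R^{D+1}$ formed by the fibers of all copies of $\widehat F$ with base exactly $\nabla_0$.

\item (\textbf{No oblique facet of $\mathcal F$ is exposed.}) Take a point on such a facet that lies on no proper face of the fiber of any tile, other than facets in the same hyperplane. Almost every point of the facet has this property. For each of the two sides of the hyperplane, consider the tiles whose fibers occupy that side at our point. Their bases form a tiling of $\R^2$.

The fibers of $Q$ and $\widehat R$ have no oblique facets. The two planar tilings therefore contain the same copies of $\Delta$, and so their copies of $\nabla$ have the same union. By Lemma \ref{lem_glue}(a), they contain the same copies of $\nabla$. Thus $\nabla_0$ occurs on both sides, as required.

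\item (\textbf{The frames form a lattice of infinite columns.}) Call a height $t$ \textit{regular} if no member of $\mathcal F$ begins or ends there. At a regular height, the section of $\mathcal F$ is a packing by translates of $Z$. It has no exposed oblique facet, because such a facet would persist at nearby heights. By Lemma \ref{lem_zono}(b), each nonempty regular section is a translate of the lattice tiling, and it is determined by any one of its members.

Choose one member of $\mathcal F$. Let $(t_-,t_+)$ be the largest open interval containing the interior of its height range on which all regular sections are the same tiling $\{Z+y_0+M\gamma\}$. Suppose that $t_+$ is finite. If some member over $y_0+M\gamma$ began below $t_+$ and ended above it, the interval could be extended. So for every $\gamma$, a member over $y_0+M\gamma$ ends at $t_+$. Take $\gamma=0$ and $\gamma=\iota(z)$ with $z\in V\setminus\{0\}$. The two corresponding copies of $\widehat R$ have the same base and the same height range, and they overlap by Lemma \ref{lem_box}. This contradiction shows that $t_+=\infty$. In the same way $t_-=-\infty$.

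Hence, for each $\gamma\in\Z^D$, the members of $\mathcal F$ over $y_0+M\gamma$ begin exactly at the heights $\varphi(\gamma)+q\Z$, for some real number $\varphi(\gamma)$.

\item (\textbf{The heights give a coloring.}) Let $z-z'\in V\setminus\{0\}$. The copies of $\widehat R$ attached to the columns $\iota(z)$ and $\iota(z')$ have the same base, and their $B$-factors overlap. Their height ranges, which have length $1$, therefore do not overlap. So $\varphi(\iota z)$ and $\varphi(\iota z')$ are at distance at least $1$ in $\R/q\Z$. It follows that $c(z)=\lfloor\varphi(\iota z)\rfloor\bmod q$ is a proper $q$-coloring.

\item (\textbf{A coloring gives a tiling.}) Let $c$ be a proper $q$-coloring for $V$. Copying it to every coset of $\iota(\Z^d)$ gives a proper $q$-coloring $\tilde c$ of $\Z^D$ for $\iota(V)$. Place $R$, $K$ and $F$ at all the vectors
\[
(x,\ M\gamma,\ t),\qquad x\in\Z^2,\quad \gamma\in\Z^D,\quad t\in\Z,\quad t\equiv\tilde c(\gamma)\pmod q .
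\]
By Lemma \ref{lem_zono}(a), the resulting copies of $\widehat F$ tile $(\nabla+\Z^2)\times\R^{D+1}$. By Lemma \ref{lem_box} and properness, the copies of $\widehat R$ do not overlap. Each is a union of integer translates of $Q$, and those translates tile $(\Delta+\Z^2)\times\R^{D+1}$. Put a filler in each position that is still empty.
\end{itemize}

Thus the four polytopes tile $\R^{n_0}$ if and only if $N\notin H$. For $n>n_0$, multiply each tile by $[0,1]^{n-n_0}$. A tiling of $\R^{n_0}$ gives a tiling by these products, and a generic section of a tiling by the products gives a tiling of $\R^{n_0}$.
\end{proof}

\subsection{Dimension Three and Aperiodicity}

\begin{proof}[Proof of Theorem \ref{thm_three}]
We construct polyhedra with a bounded total number of facets, and then cut them into tetrahedra that must reassemble.

\begin{itemize}
\item (\textbf{The blocks.}) For each $w\in W$, take the cube $[0,1]^3$. Give its four vertical faces the colors of $w$, and give its top and bottom one extra color. Assign distinct rational heights in $(0,1/10)$ to the colors. On each face $x_i=1$, add a right pyramid whose base is the central square of side $1/5$ and whose height is that of the color of the face. At each face $x_i=0$, remove the translate by $-e_i$ of the pyramid belonging to the color of that face.

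Let $S=[1/10,1/5]^2$. If $w$ is unmarked, remove the tunnel $[0,1]\times S$. If $w$ is marked, add the rod $[1,N]\times S$. Call the resulting polyhedron a \textit{block}. Its interior is connected, and its number of facets is a constant.

\item (\textbf{The blocks tile if and only if $N\notin H$.}) Stacking copies of an $N$-marked tiling gives a tiling by blocks.

Conversely, take a tiling by blocks. The normal of a slanted facet determines its axis, its color and its side of the pyramid. By Lemma \ref{lem_glue}(b), each block has neighbors at displacements $\pm e_1,\pm e_2,\pm e_3$, with matching colors. After a translation, there is thus a block at each point of $\Z^3$. These blocks cover everything outside the tubes $\R\times(S+\Z^2)$, and no other block fits in the tubes.

Each horizontal layer is a tiling by $W$. A marked block fills a length $N$ of the tube in its row, and an unmarked block fills none of it. So the marks in each row occupy exactly one residue class modulo $N$. Each layer is therefore $N$-marked, and \eqref{eq_source} applies.

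\item (\textbf{Cutting into tetrahedra.}) Cut each block along the planes of its facets and take the barycentric subdivision. This gives rational triangulations of bounded size. Insert a \textit{new} vertex at the barycenter of each interior triangle, dividing that triangle into three. Then insert a new vertex at the barycenter of each tetrahedron, and cone it over the subdivided boundary. Every interior triangle now has one or two new vertices. A small movement of the new vertices still gives a triangulation of the same block.

We claim that, after a generic small movement, no interior triangle is parallel to another interior triangle of any block, or to a facet of any block. Each such parallelism is a polynomial condition, so it suffices to show that none holds identically. If one of the two faces has a new vertex that the other lacks, move that vertex out of its plane. Otherwise the two triangles have the same new vertices, and being parallel means being coplanar. If there is one new vertex, the opposite sides are distinct edges of an old tetrahedron. They are not collinear, so the triangles are generically not coplanar. If there are two new vertices, these and the two distinct old vertices are generically not coplanar. This proves the claim, and a rational choice can be found by search.
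\end{itemize}

Take all the resulting tetrahedra as tiles. By Lemma \ref{lem_glue}(b), in every tiling each interior triangle is matched with its original partner. Since a block has connected interior, each tetrahedron lies in a complete translate of its block. The tetrahedra therefore tile if and only if the blocks do. Their number is bounded by a constant $k_0$, and a common scaling makes all vertices integral. For $n>3$, take products with a cube as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Fix a set of tiles and an integer $m$. Consider the statement that there is a periodic tiling with at most $m$ orbits of tiles, under a lattice whose basis matrix and its inverse have entries bounded by $m$. We may choose the translation vectors of orbit representatives in the fundamental parallelepiped. The statement then amounts to finitely many non-overlap conditions and one equation of volumes. It is a first-order statement over the reals, and so is decidable \cite{tarski}. Searching over $m$, we can thus recognize the sets that admit a periodic tiling.

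If the four polytopes had a periodic tiling for every $N\notin H$, the complement of $H$ would be computably enumerable, and $H$ would be decidable. So for some $N\notin H$ they tile, but never periodically.
\end{proof}

\noindent\textbf{Remark 1.} Each of the four tiles has one task. The frame enforces a lattice and leaves one phase free at each lattice point. The key transfers that phase to the probe, the probe tests it, and the filler closes the gaps. Lemma \ref{lem_box} is what keeps the number of tiles small. It chooses a zonotope that has the required lattice and also has the same cone at the origin as the box. This common cone allows one convex key to join them.

\section{Conclusion}\label{sec_conclu}

The following table summarizes what Theorems \ref{thm_vm}, \ref{thm_main} and \ref{thm_three} say about Problem \ref{pro_main}.

\begin{center}
\begin{tabular}{l|l|l}
number of convex tiles & dimension & translational tiling\\ \hline
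$k=1$ & every $n$ & decidable \cite{venkov,mcm}\\
$k\ge4$ & $n\ge n_0$ & undecidable\\
$k\ge k_0$ & $n\ge3$ & undecidable
\end{tabular}
\end{center}

In high dimensions, the least number of convex polytopes for which the problem is undecidable is therefore $2$, $3$ or $4$. Our proof does not determine which.

\begin{Problem}
Is translational tiling with $2$ or $3$ convex polytopes undecidable in some fixed dimension?
\end{Problem}

The constants $n_0$ and $k_0$ depend on the Wang tile set supplied by Theorem \ref{thm_sim}. They are large, and we have not computed them. Our results say nothing about the plane. The tilings that we construct have no full lattice of periods for suitable $N$, but they do have some nonzero periods. It would be interesting to find a small set of convex polyhedra in $\R^3$ that tiles by translations and has no tiling with a nonzero period.

\end{document}
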